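\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Wm}{W_{\max}}
\newcommand{\Wt}{\widetilde W}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Reverse Faber-Krahn inequalities below the Landau level]{Reverse Faber-Krahn inequalities for the magnetic Laplacian below the lowest Landau level}
\author{Claude}
\date{Autonomous unpublished manuscript}

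\begin{document}

\begin{abstract}
We study the Neumann Laplacian with constant magnetic field in simply connected planar domains of given area. Colbois, L\'ena, Provenzano and Savo showed that the disk maximizes the first eigenvalue when the flux $\Phi$ is small. We extend this inequality to higher eigenvalues and strong fields. The disk has $\lceil\Phi\rceil$ eigenvalues below the lowest Landau level, and we prove that it is the unique maximizer of all of them, apart from a proportion at the bottom of the spectrum which tends to zero as $\Phi\to\infty$. The thresholds do not depend on the domain. Fluxes exceeding an integer by less than $C/\Phi$ are excluded, and we show that such a restriction is necessary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The magnetic Neumann Laplacian}

Throughout the paper, $\Omega\subset\mathbb R^2$ is a bounded, simply connected domain with $C^\infty$ boundary, and $\Omega^*$ is the disk of the same area centered at the origin. Let $\beta>0$, and let $A$ be a smooth vector potential with $\operatorname{curl}A=\beta$. We denote by $\lambda_1(\Omega,\beta)\le\lambda_2(\Omega,\beta)\le\dots$ the eigenvalues of the quadratic form
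\[
\int_\Omega|(\nabla-iA)u|^2,\qquad u\in H^1(\Omega).
\]
They do not depend on the choice of $A$. The number $\beta$ is the lowest Landau level, and
\[
\Phi:=\frac{\beta|\Omega|}{2\pi}
\]
is the \emph{flux}. If $\psi_\Omega$ is the torsion function of $\Omega$, we measure the distance from $\Omega$ to a disk by the \emph{deficit}
\[
d:=\Phi\left(1-\frac{\max\psi_\Omega}{\max\psi_{\Omega^*}}\right).
\]
We have $0\le d<\Phi$, and $d=0$ only for disks (see \eqref{eqDeficit}).

\subsection{The case of a disk}

The problem in $\Omega^*$ splits according to the angular momentum $m\in\mathbb Z$. We write $\kappa_m$ for the lowest eigenvalue with angular momentum $m$; thus $\kappa_0$ has a radial eigenfunction. The following facts are proved in Appendix \ref{appDisk}.

\begin{prop}\label{propDisk}
The eigenvalues of $\Omega^*$ smaller than $\beta$ are the $\lceil\Phi\rceil$ numbers $\kappa_m$ with $0\le m<\Phi$. If $m\le\Phi-\sqrt{2\Phi}$, then $\kappa_0>\kappa_1>\dots>\kappa_m$, and therefore $\lambda_{\lceil\Phi\rceil-m}(\Omega^*,\beta)\ge\kappa_m$.
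\end{prop}

The radial branch is the lowest one only up to a flux $\Phi^*\approx1.92$. It is then crossed by the other branches, one after the other. We refer to \cite{HL,LS} for the crossings and to \cite{KM} for the behavior of a fixed branch in strong fields.

\subsection{Earlier isoperimetric results}

Fournais and Helffer \cite{FH} asked whether $\lambda_1(\Omega,\beta)\le\lambda_1(\Omega^*,\beta)$ for all $\beta$. They proved it in weak and in strong fields, with thresholds depending on $\Omega$. Kachmar and Lotoreichik \cite{KL} obtained a bound for convex domains through the torsion function. The first result with a threshold independent of the shape is the following.

\begin{thm}[Colbois, L\'ena, Provenzano and Savo \cite{CLPS}]\label{thmCLPS}
For every $\beta>0$ we have $\lambda_1(\Omega,\beta)\le\kappa_0$. If $\Phi\le\Phi^*$, then $\lambda_1(\Omega,\beta)\le\lambda_1(\Omega^*,\beta)$, with equality only for disks.
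\end{thm}

For higher eigenvalues, Fournais, Frank, Goffeng, Kachmar and Sundqvist \cite{FFGKS} proved by an index argument that $\lambda_{\lceil\Phi\rceil}(\Omega,\beta)<\beta$. With the Dirichlet condition, Baur \cite{Baur} conjectured that the disk minimizes the $k$-th eigenvalue when $\Phi\ge k$. Lotoreichik and Morin \cite{LM} showed, for fixed $k$, that domains competing with the disk become asymptotically round; their argument also rests on the maximum of the torsion function.

\subsection{Main results and outline}

The bound $\lambda_1\le\kappa_0$ in Theorem \ref{thmCLPS} stops being sharp at $\Phi^*$. We show that in strong fields the index $1$ can be raised to the rank which $\kappa_0$ has in the disk, and that the same holds for almost all the other branches.

\begin{thm}\label{thmMain}
For every $\alpha\in\,]0,1[$ there are constants $C_\alpha,c_\alpha>0$, independent of $\Omega$ and $\beta$, with the following property. If the integers $k\ge1$ and $m\ge0$ satisfy
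\[
m\le(1-\alpha)\Phi\qquad\text{and}\qquad k+m\le\Phi+1-\frac{C_\alpha}{\Phi},
\]
then
\begin{equation}\label{eqMain}
\beta-\lambda_k(\Omega,\beta)\ \ge\ e^{c_\alpha d}\,(\beta-\kappa_m).
\end{equation}
In particular $\lambda_k(\Omega,\beta)\le\kappa_m$, and the inequality is strict unless $\Omega$ is a disk.
\end{thm}

Taking $m=\lceil\Phi\rceil-k$ gives a family of sharp inequalities.

\begin{thm}\label{thmRFK}
For every $\alpha\in\,]0,1[$ there is a constant $C'_\alpha$ such that, if
\begin{equation}\label{eqWindow}
\Phi-(\lceil\Phi\rceil-1)\ge\frac{C'_\alpha}{\Phi},
\end{equation}
then
\[
\lambda_k(\Omega,\beta)\le\lambda_k(\Omega^*,\beta)\qquad\text{for all }k\text{ with }\alpha\Phi\le k\le\lceil\Phi\rceil .
\]
Equality holds for one of these indices if and only if $\Omega$ is a disk.
\end{thm}

Condition \eqref{eqWindow} forces $\Phi\ge C'_\alpha$. Beyond that, it only removes an interval of length about $C'_\alpha/n$ to the right of each integer $n$. The order of this length is optimal.

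\begin{prop}\label{propWindow}
Let $\Phi$ be large and $\Phi^{-2}\le\Phi-(\lceil\Phi\rceil-1)\le\Phi^{-1}$. There are smooth domains $\Omega$, arbitrarily close to $\Omega^*$, such that $\lambda_{\lceil\Phi\rceil}(\Omega,\beta)>\lambda_{\lceil\Phi\rceil}(\Omega^*,\beta)$.
\end{prop}

Our constants are not explicit, and the method does not reach the bottom of the spectrum. In particular, we do not settle the question of Fournais and Helffer for $\lambda_1$ when $\Phi>\Phi^*$.

The proof of Theorem \ref{thmMain} consists in building a $k$-dimensional space of trial functions. In Section \ref{secReduction} we use the torsion gauge, as in \cite{FH,CLPS}, and a conformal map. The energy then becomes a weighted interior term minus a boundary term. This splitting, and the use of holomorphic functions obeying a spectral boundary condition, come from \cite{FFGKS}; see also \cite{BLRS} for the role of the Hardy and Bergman norms in the Dirichlet problem.

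In Section \ref{secBlaschke} we insert $m$ vortices by means of a Blaschke product, a device familiar from the theory of $n$-widths \cite{FM}. We place them so that the interior weight is smaller than in the disk by a factor $e^{-cd}$. In Section \ref{secBoundary} we diagonalize the boundary term and estimate the resonance with its last positive mode, which is the origin of \eqref{eqWindow}. Section \ref{secProof} combines these estimates. Appendices \ref{appDisk} and \ref{appWindow} contain the proofs of Propositions \ref{propDisk} and \ref{propWindow}.

\section{Reduction to the unit disk}\label{secReduction}

By scaling we assume that $\beta=2$, so that $|\Omega|=\pi\Phi$. We fix $\alpha$ and $m\le(1-\alpha)\Phi$, and we set
\[
\xi:=\Phi-m\ge\alpha\Phi,\qquad r_0:=\sqrt{m/\Phi},\qquad\eps:=\sqrt{d/\Phi}.
\]
We also fix $b>1$ and $r_1<1$, depending only on $\alpha$, such that $b^3\sqrt{1-\alpha}\le r_1$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $\alpha$, and $\Phi$ is large in terms of $\alpha$.

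For $w=re^{i\theta}$ in the unit disk $\D$ we use the variables
\[
t:=\Phi r^2,\qquad s:=\Phi-t .
\]
The mean value over $\theta$, at fixed $r$, is denoted by $\av{\cdot}$. For a function $v$ on the circle we put $\|v\|^2:=\av{|v|^2}$ and $\|v\|_b:=\sum_l|\hat v(l)|b^{2|l|}$. The latter norm is submultiplicative.

\subsection{The quadratic form}

Let $\psi$ solve $-\operatorname{div}\nabla\psi=2$ in $\Omega$, with $\psi=0$ on $\partial\Omega$, and take $A=(\partial_y\psi,-\partial_x\psi)$. We translate $\Omega$ so that $\psi$ is maximal at the origin. Let
\[
F(w)=\sum_{n\ge1}a_nw^n=a_1w+f(w),\qquad a_1>0,
\]
map $\D$ conformally onto $\Omega$. This map is smooth up to the boundary, and we use it to view functions on $\Omega$ as functions on $\D$.

With $\nabla^A=\nabla-iA$, we have the pointwise identities
\[
|\nabla^Au|^2=|(\nabla^A_1+i\nabla^A_2)u|^2+2|u|^2+\operatorname{curl}\Im(\bar u\nabla^Au),
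\qquad(\nabla^A_1+i\nabla^A_2)(e^\psi v)=2e^\psi\bar\partial v .
\]
Hence, for $u=e^\psi v$ and any real $\delta$,
\begin{equation}\label{eqForm}
\cQ(v):=\frac1{2\pi}\int_\Omega\left(|\nabla^Au|^2-(2-4\delta)|u|^2\right)=2\cK(v)+2\delta\cB(v)-\cT(v).
\end{equation}
Here
\[
\cK(v):=\frac1\pi\int_\D e^{2\psi}|\bar\partial v|^2,\qquad\cB(v):=\frac1\pi\int_\D e^{2\psi}|v|^2|F'|^2,\qquad\cT(v):=\av{\bar v\,(jv+i\partial_\theta v)}_{r=1},
\]
and $j:=-\partial_r\psi|_{r=1}$. From now on $\delta\in\,]0,1/2[$ is defined by $\kappa_m=2-4\delta$. By the min-max principle, \eqref{eqMain} follows if we find a $k$-dimensional space on which
\begin{equation}\label{eqGoal}
-\cQ(v)\ge(e^{cd}-1)\,2\delta\cB(v).
\end{equation}

\subsection{The torsion function in conformal coordinates}

If $P$ denotes harmonic extension from the circle, then $2\psi=P[|F|^2]-|F|^2$. Therefore
\begin{equation}\label{eqDeficit}
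\Phi=\sum_n n|a_n|^2,\qquad d=\Phi-2\psi(0)=\sum_n(n-1)|a_n|^2,\qquad\frac1\pi\int_\D|f'|^2=\Phi-a_1^2\le2d .
\end{equation}
We define $\Xi_0$ and $\Lambda$ by
\[
\Xi_0:=2a_1(1-r^2)\Re\sum_{l\ge2}a_{l+1}w^l,\qquad2\psi=\Phi-t+\Xi_0+\Lambda .
\]

\begin{lem}\label{lemConformal}
\begin{enumerate}
\item In $\D$ we have $\av{\Xi_0}=0$, $|\Xi_0|\le2\sqrt{ds}$, $\av{\Xi_0^2}\le2\eps^2s^2$, $|\Lambda|\le6d$, $\av{|\Lambda|}\le6\eps^2s$, and
\begin{equation}\label{eqMeanLambda}
\av\Lambda=-\sum_{l\ge1}|a_{l+1}|^2\left((l+1)(1-r^2)-1+r^{2l+2}\right)\le0 .
\end{equation}
\item We have $\Xi_0(0)=0$ and $\Lambda(0)=-d$. For $r\le r_1$,
\[
|\partial_t\Xi_0|+t|\partial_t^2\Xi_0|\le C\eps,\qquad|\partial_t\Lambda|\le C\eps^2,\qquad|f'|\le C\sqrt d .
\]
On the circle $r=r_0$, $\|\Xi_0\|_b\le C\eps m$ and $\|\Lambda+d\|_b\le C\eps^2m$.
\item We have $j=a_1^2+2a_1\Re(f/w)+p$, where $p\ge0$ and $\av p=\Phi-a_1^2$. Moreover $\frac1\pi\int_\D|hf'|^2\le\av{p|h|^2}$ for every holomorphic $h$ continuous on $\overline\D$.
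\end{enumerate}
\end{lem}

\begin{proof}
Let $c_l:=\sum_{n\ge2}\bar a_na_{n+l}$, so that $|c_l|\le d$. The condition $\nabla\psi(0)=0$ reads $a_1a_2=-c_1$. Expanding $|F|^2$ gives two expressions for $\Lambda$:
\begin{align*}
\Lambda&=-(\Phi-a_1^2)(1-r^2)+2(1-r^2)\Re(a_1a_2w)+P[|f|^2]-|f|^2\\
&=-d+(\Phi-a_1^2)r^2+2\Re\sum_{l\ge2}c_lw^l-2r^2\Re(a_1a_2w)-|f|^2 .
\end{align*}
We have $0\le P[|f|^2]-|f|^2\le\frac1\pi\int_\D|f'|^2$. Indeed, at the origin this is clear from the Taylor coefficients, and the statement is M\"obius invariant. Point (1) follows from this, the first expression, Parseval's identity and the Cauchy--Schwarz inequality. Point (2) follows from the second expression and the bound $|a_{l+1}|\le\sqrt d$, by summing geometric series.

For (3), write $j(\theta)=\frac1\pi\int_\D P_\zeta(\theta)|F'(\zeta)|^2$, where $P_\zeta$ is the Poisson kernel with mean one. Insert $|F'|^2=a_1^2+2a_1\Re f'+|f'|^2$ and call $p$ the contribution of $|f'|^2$. The last claim holds because $|h|^2\le P[|h|^2]$.
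\end{proof}

\subsection{The radial profile}

In the disk, the eigenfunction associated with $\kappa_m$ corresponds to $v=w^mg(t)$, where
\[
g(t):=\frac{M(\delta,m+1,t)}{M(\delta,m+1,\Phi)}
\]
and $M$ is Kummer's function. Set
\[
W_*(t):=(t/\Phi)^me^{\Phi-t}=\Wm e^{-I(t)},\qquad I(t):=t-m-m\log\frac tm,
\]
where $\Wm=W_*(m)$, and $I(t)=t$ if $m=0$. Kummer's equation and the Neumann condition read $(tW_*g')'=\delta W_*g$ and $\Phi g'(\Phi)=\xi/2$. They imply
\begin{equation}\label{eqRadial}
\delta\int_0^\Phi W_*g\,dt=\int_0^\Phi(tg'^2+\delta g^2)W_*\,dt=\frac\xi2 .
\end{equation}
We shall use the function
\[
J(t):=\frac{(t-m)^2}{t+m}.
\]
It satisfies $I\ge J/2$ and $\int_0^\infty e^{-cJ}dt\le C\sqrt{m+1}$, and $J(t)\ge ct$ for $t\ge r_1^2\Phi$. In particular $\Wm=e^{I(\Phi)}\ge e^{c\Phi}$.

\begin{lem}\label{lemRadial}
On $[0,\Phi]$ we have $1/5\le g\le1$, $0\le g'\le e^{-cs}$ and $tW_*g'^2\le\Phi e^{-cs}$. On $[0,m]$ we have $g'\le\delta$. Moreover
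\begin{equation}\label{eqDelta}
\delta\Wm\le\frac{C\Phi}{\sqrt{m+1}},\qquad\text{and so}\qquad\delta\le e^{-c\Phi}.
\end{equation}
\end{lem}

\begin{proof}
The functions $g$, $g'$ and $tW_*g'$ are nonnegative and increasing, and $tW_*g'\le\xi/2$. For $t\ge(1-\alpha/4)\Phi$, the logarithmic derivative of $tW_*$ is at most $-2\xi/(3\Phi)$. Hence, in this range,
\[
g'(t)\le\frac{\xi}{2\Phi}\exp\left(-\frac{2\xi s}{3\Phi}\right).
\]
As $g'$ is increasing, it follows that $g'\le e^{-cs}$ on $[0,\Phi]$ and that $1-g(0)\le3/4+\Phi e^{-c\Phi}\le4/5$. Stirling's formula gives $\int_0^\Phi W_*\ge c\sqrt{m+1}\,\Wm$, so \eqref{eqRadial} yields \eqref{eqDelta}. Finally, $W_*$ increases on $[0,m]$, so that $tW_*g'=\delta\int_0^tW_*g\le\delta tW_*$ there.
\end{proof}

\section{Choice of the vortices}\label{secBlaschke}

Given a Blaschke product $B$ of degree $m$, we set
\[
W:=|B|^2e^{2\psi},\qquad\Wt:=W\,\frac{|F'|^2}{\Phi},\qquad j_B:=j-\partial_\theta\arg B .
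\]
Then $\av{j_B}=\xi$ and
\[
\cK(Bv)=\frac1\pi\int_\D W|\bar\partial v|^2,\qquad\cB(Bv)=\int_0^\Phi\av{\Wt|v|^2}\,dt,\qquad\cT(Bv)=\av{\bar v(j_Bv+i\partial_\theta v)}.
\]
For the disk and $B=w^m$, both $W$ and $\Wt$ are equal to $W_*$.

\subsection{Small relative deficit}

\begin{prop}\label{propNear}
There is $c_1>0$ such that, if $d\le c_1\Phi$, we can choose $B$ with
\begin{equation}\label{eqSup}
W\le C\,\Wm\,e^{-c(d+J(t))}\quad\text{in }\D
\end{equation}
and
\begin{equation}\label{eqjB}
j_B=a_1^2-m+q+p,\qquad\av q=0,\qquad\sum_l|l|\,|\hat q(l)|^2\le C\Phi d .
\end{equation}
\end{prop}

\begin{proof}
The maximum of $W$ along each ray is reached near $r=r_0$. We choose $B$ so that this maximum is nearly the same on all rays. If $m=0$, we take $B=1$, $\sigma=0$ and $D=d$, and only Step 3 is needed.

\emph{Step 1: the correction.} For a real function $v$ on the circle with zero mean, let
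\[
\cL v:=\sum_{l\ne0}\hat v(l)\,\frac{r^{-|l|}-r^{|l|}}{r_0^{-|l|}-r_0^{|l|}}\,e^{il\theta}.
\]
This function equals $v$ at $r=r_0$. For $r_0/b\le r\le1$ and $n\le2$, it satisfies $|\partial_t^n\cL v|\le Ct^{-n}\|v\|_b$. We define
\begin{gather*}
v_1:=\Xi_0|_{r=r_0},\qquad\Xi_1:=\Xi_0-\cL v_1,\qquad\sigma:=\partial_t\Xi_1|_{r=r_0},\\
D:=-\av{\Lambda|_{r=r_0}+\tfrac m2\sigma^2},\qquad v_2:=\Lambda|_{r=r_0}+\tfrac m2\sigma^2+D .
\end{gather*}
Put $y:=r_0^2$, $s_l:=1+y+\dots+y^{l-1}$ and $K_l:=l/s_l-y$. Differentiating term by term,
\[
\sigma=\frac2m\Re\sum_{l\ge2}a_1a_{l+1}r_0^lK_le^{il\theta}.
\]
Together with Lemma \ref{lemConformal}, this gives
\[
\av\sigma=0,\qquad\|\sigma\|_b\le C\eps,\qquad\|v_1\|_b\le C\eps m,\qquad\|v_2\|_b+|D-d|\le C\eps^2m .
\]

At $r=r_0$, the coefficient of $-|a_{l+1}|^2$ in \eqref{eqMeanLambda} is $(1-y^l)K_l$. Also, $\frac m2\av{\sigma^2}\le\sum_{l\ge2}|a_{l+1}|^2y^{l-1}K_l^2$. Hence
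\[
D\ge(1-y)^2|a_2|^2+\sum_{l\ge2}|a_{l+1}|^2K_l\left(1-\frac{ly^{l-1}}{s_l}\right).
\]
Now $K_l\ge l(1-y)^2$, and $s_l/(ly^{l-1})\ge(1+y^{-1})/2$ for $l\ge2$. Therefore
\begin{equation}\label{eqD}
\tfrac12\alpha^3d\le D\le Cd .
\end{equation}

\emph{Step 2: the Blaschke product.} Let $v:=v_1+v_2$ and
\[
\Gamma(\zeta):=-\sum_{l\ge1}\frac{\hat v(l)}{r_0^{-l}-r_0^l}\,\zeta^l .
\]
Then $|\Gamma|\le C\eps m$ for $|\zeta|\le b^2/r_0$, and $2\Re(\Gamma(1/\bar w)-\Gamma(w))=-\cL v$. Let $S$ be the Taylor polynomial of $e^\Gamma$ of degree $m':=\lfloor(1-b^{-2})m\rfloor$. If $c_1$ is small, Cauchy's estimates give
\[
|Se^{-\Gamma}-1|\le C\eps m\,e^{C\eps m}b^{-m'}\le C\eps\le\tfrac12\qquad\text{for }|\zeta|\le b/r_0 .
\]
On this disk $S$ has no zero, $\log S=\Gamma+O(\eps)$ and $\log S(0)=0$. Thus
\[
B(w):=w^m\,\frac{\overline{S(1/\bar w)}}{S(w)}
\]
is a Blaschke product of degree $m$. For $r_0/b\le r\le1$ we have $B=w^me^L$, with
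\begin{equation}\label{eqL}
\av L=0,\qquad|L|\le C\eps m,\qquad2\Re L=-\cL v+O(\eps),\qquad|\Re L|\le C\eps s .
\end{equation}
The last bound holds because $\Re L$ vanishes on the unit circle and all derivatives of $L$ are $O(\eps m)$ near that circle. The same derivative bounds and Lemma \ref{lemConformal}(3) give \eqref{eqjB}, with $q=2a_1\Re(f/w)-\partial_\theta\Im L$.

\emph{Step 3: the region $r\ge r_0/b$.} Here $W=W_*e^V$, where $V:=\Xi_0+2\Re L+\Lambda$ (and $L=0$ if $m=0$). Lemma \ref{lemConformal}(1) and \eqref{eqL} give
\begin{equation}\label{eqV}
\av V\le0,\qquad|V|\le C(\sqrt{ds}+d),\qquad\av{V^2}\le C\eps^2(s^2+ds).
\end{equation}
We write $V=V_0+R$, with
\[
V_0:=\sigma\,(t-m)-\tfrac m2\sigma^2-D .
\]
For $m\ge1$ we have
\[
R=\big(\Xi_1-\sigma(t-m)\big)+\big(\Lambda-\Lambda|_{r=r_0}\big)-\big(\cL v_2-v_2\big)+O(\eps),
\]
while $R=\Xi_0+\Lambda+d$ for $m=0$.

Suppose first that $r\le r_1$. Then $\Xi_1$ vanishes at $t=m$, with $|\partial_t\Xi_1|\le C\eps$ and $|\partial_t^2\Xi_1|\le C\eps/m$, so the first bracket is $O(\eps J)$. The other two are $O(\eps^2|t-m|)$, and $\eps^2|t-m|\le\eps\sqrt{2dJ}$. If $r\ge r_1$, all the terms are $O(\eps\Phi)=O(\eps J)$. Thus, also for $m=0$,
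\begin{equation}\label{eqR}
|R|\le C\eps(1+d+J),\qquad\text{and}\qquad|\av R|\le C\eps^2|t-m|\ \text{ if }r\le r_1 .
\end{equation}
For the second bound we used $\av R=\av\Lambda-\av\Lambda|_{r=r_0}$.

For small $x$, the supremum over $t$ of $x(t-m)-I(t)$ is $m(-x-\log(1-x))$. Since $m\sigma^2\le Cd$, it follows that for $0<\vartheta\le1/2$,
\[
-(1-\vartheta)I+\sigma(t-m)-\tfrac m2\sigma^2\le C(\vartheta+\eps)d .
\]
Consequently
\[
\log(W/\Wm)\le-\vartheta J/2-D+C(\vartheta+\eps)d+C\eps(1+J).
\]
We choose first $\vartheta$ and then $c_1$ small. By \eqref{eqD}, we obtain \eqref{eqSup} in this region.

\emph{Step 4: the region $r\le r_0/b$.} Write $B=w^{m-m'}(w^{m'}+B_2)$. The function $B_2$ is holomorphic and equals $w^{m'}(e^L-1)$ on the circle $r=r_0/b$. By \eqref{eqL} and the maximum principle,
\[
|B_2|\le C\eps m\,e^{C\eps m}(r_0/b)^{m'}.
\]
Since $\av L=0$, its Taylor coefficient of order $m'$ is $O(\eps^2m^2e^{C\eps m})$. Next,
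\[
W=e^{-d}\,e^{\Phi-t}r^{2(m-m')}\,|w^{m'}+B_2|^2\,e^Z,
\]
where $Z:=\Xi_0+\Lambda+d$ satisfies $|Z|\le C\eps m$ and $|\av Z|\le C\eps^2m$. Because $m-m'\ge m/b^2$, the function $e^{\Phi-t}r^{2(m-m')}(r_0/b)^{2m'}$ is increasing in this region. It is therefore at most $W_*(m/b^2)\le\Wm e^{-cm}$.

We now expand the square and the exponential. For $c_1$ small, we find
\begin{equation}\label{eqCenter}
|W-e^{-d}W_*|\le C\eps\,\Wm e^{-d-cm},\qquad|\av W-e^{-d}W_*|\le C\eps^2\,\Wm e^{-d-cm}.
\end{equation}
As $J\le m$ here, \eqref{eqSup} follows.
\end{proof}

For $r\le r_1$ and $c_1$ small, Lemma \ref{lemConformal}(2) and the mean value property give
\begin{equation}\label{eqJac}
\left|\log(|F'|^2/\Phi)\right|\le C\eps,\qquad\left|\av{\log(|F'|^2/\Phi)}\right|\le C\eps^2 .
\end{equation}
This term can be included in $Z$, so \eqref{eqCenter} also holds for $\Wt$.

\subsection{Large relative deficit}

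\begin{prop}\label{propFar}
If $d\ge c_1\Phi$, we can choose $B$ such that $W\le\Wm e^{-c\Phi}$ in $\D$.
\end{prop}

\begin{proof}
We work in $\Omega$. Set
\[
H^*:=\tfrac12\log\Wm=\int_{\pi m}^{\pi\Phi}\frac{\mu-\pi m}{2\pi\mu}\,d\mu\ge c\Phi,
\]
and $H:=H^*-\eps_1\Phi$, where $\eps_1>0$ is small enough that $H\ge H^*/2$. If $\max\psi\le H$, we take $B=w^m$.

Otherwise, let $\varphi$ minimize $\int_\Omega(\frac12|\nabla\varphi|^2-2\varphi)$ in $H^1_0(\Omega)$ under the constraint $\varphi\le H$. By the regularity theory for the obstacle problem \cite{KS}, $\varphi$ belongs to $W^{2,p}(\Omega)$ for all $p<\infty$, and $-\operatorname{div}\nabla\varphi=2\cdot\mathbf 1_{\Omega\setminus K}$, where $K:=\{\varphi=H\}$. Let $G$ be the Green function of $\Omega$, normalized so that $e^{-G(\cdot,\zeta)}$ is the modulus of a Blaschke factor. Then
\[
\psi(z)-\varphi(z)=\frac1\pi\int_KG(z,\zeta)\,d\zeta .
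\]

\emph{Step 1: $|K|<\pi m$ if $\eps_1$ is small.} We follow Talenti's argument \cite{Talenti}. Suppose that $|K|\ge\pi m$. For $0<x<H$, let $\mu(x)$ and $\ell(x)$ be the area and the perimeter of $\{\varphi>x\}$. The divergence theorem and the Cauchy--Schwarz inequality give, for almost every $x$,
\[
\ell^2\le-2\mu'\,(\mu-\pi m).
\]

The components of $\{\varphi>x\}$ are simply connected, by the minimum principle. Their inradii are at most $\varrho:=\sqrt{\Phi-d}$, since $\psi\ge\rho^2/2$ at the center of any disk of radius $\rho$ contained in $\Omega$. Bonnesen's inequality \cite{Osserman} states that a Jordan domain with area $\mu$ and inradius $\rho$ has perimeter at least $\mu/\rho+\pi\rho$. Hence each component has perimeter at least $\ell_0$ of its area, where
\[
\ell_0(\mu):=2\sqrt{\pi\mu}\ \text{ for }\mu\le\pi\varrho^2,\qquad\ell_0(\mu):=\mu/\varrho+\pi\varrho\ \text{ for }\mu\ge\pi\varrho^2 .
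\]
This function is concave, hence subadditive, so $\ell\ge\ell_0(\mu)$. Thus $\ell^2\ge4\pi\mu$ always, and $\ell^2\ge4\pi\mu(1+c)$ when $\mu\ge\pi(\Phi-d/2)$. Integrating in $x$, we obtain
\[
H\le\int_{\pi m}^{\pi\Phi}\frac{2(\mu-\pi m)}{\ell_0(\mu)^2}\,d\mu\le H^*-c\Phi .
\]
This is a contradiction if $\eps_1$ is small.

\emph{Step 2: $K$ is at distance at least $c\sqrt\Phi$ from $\partial\Omega$.} Let $\zeta\in K$, and let $\zeta+\sum_{n\ge1} b_nw^n$ map $\D$ conformally onto $\Omega$. Littlewood's bound $|b_n|\le en|b_1|$ (see \cite{Duren}) gives, for every integer $n_1\ge1$,
\[
c\Phi\le2\psi(\zeta)=\sum_n|b_n|^2\le Cn_1^3|b_1|^2+\Phi/n_1 .
\]
So $|b_1|\ge c\sqrt\Phi$, and Koebe's one-quarter theorem proves the claim.

\emph{Step 3: discretization.} Take a grid of squares of side $\eps_2^2\sqrt\Phi$, with $\eps_2$ small. The squares $Q$ meeting $K$ lie in $\Omega$, so there are at most $\pi\eps_2^{-4}$ of them. In each of them pick $\zeta_Q\in K\cap Q$, and set $n_Q:=\lfloor|K\cap Q|/\pi\rfloor$. Let $B$ have a zero of order $n_Q$ at each $\zeta_Q$, together with enough further zeros to reach degree $m$.

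Fix $z\in\Omega$. We call $Q$ bad if $\operatorname{dist}(z,Q)<\eps_2\sqrt\Phi$ or if $n_Q<1/\eps_2$. For large $\Phi$, the part $K'$ of $K$ lying in bad squares has area at most $C\eps_2^2\Phi$. The area formula for a conformal map centered at $z$ gives $|\{G(z,\cdot)>x\}|\le e^{-2x}|\Omega|$. Hence $\int_{K'}G(z,\cdot)\le C\eps_2\Phi$. For the other squares, Harnack's inequality gives
\[
\frac1\pi\int_{K\cap Q}G(z,\cdot)\le(1+C\eps_2)\,n_Q\,G(z,\zeta_Q).
\]
We sum over $Q$ and use $0\le\psi-\varphi\le\Phi/2$. This yields $-\log|B|\ge\psi-\varphi-C\eps_2\Phi$. So $\frac12\log W\le H+C\eps_2\Phi$, and it remains to choose $\eps_2$ small compared with $\eps_1$.
\end{proof}

\subsection{Bounded deficit}

When $d$ is small, we need estimates which become equalities for the disk. We put
\[
\|H\|_*:=\sup_{r\le r_1}(|H|+|\partial_rH|),\qquad\cN(v)^2:=\int_\D|v|^2(1+|F'|^2),\qquad t_1:=r_1^2\Phi .
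\]

\begin{prop}\label{propFine}
Let $d\le d_0$, and let $B$ and $D$ be as in Proposition \ref{propNear} and its proof. With constants and a lower bound on $\Phi$ which may also depend on $d_0$, we have
\begin{gather}
\int_0^\Phi tg'^2(\av W-W_*)\,dt\le Cd,\qquad\int_0^\Phi tg'^2\av{|W-W_*|}\,dt\le C\sqrt{\Phi d},\label{eqFineA}\\
\left|\delta\int_0^{t_1}\av{(\Wt-e^{-D}W_*)H}\,dt\right|\le C\sqrt{\Phi d}\,\|H\|_*,\label{eqFineB}\\
\delta\int_{t_1}^\Phi\av{|\Wt-e^{-D}W_*|\,|v|}\,dt\le e^{-c\Phi}\sqrt d\;\cN(v),\label{eqFineC}\\
\delta\int_0^\Phi g^2(\av\Wt-e^{-D}W_*)\,dt\le C\sqrt\Phi\,d .\label{eqFineD}
\end{gather}
\end{prop}

\begin{proof}
\emph{Proof of \eqref{eqFineA}.} For $r\ge r_0/b$, the bounds \eqref{eqV} give
\[
\av{e^V}-1\le C\eps^2(1+s)^2e^{C\sqrt s},\qquad\av{|e^V-1|}\le C\eps(1+s)e^{C\sqrt s}.
\]
We integrate these against $tW_*g'^2\le\Phi e^{-cs}$. For $r\le r_0/b$, we use \eqref{eqCenter} and $tg'^2\Wm\le\Phi\delta^2\Wm\le e^{-c\Phi}$.

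\emph{The region $r\le r_1$.} We prove \eqref{eqFineB}, and also that its right-hand side can be replaced by $C\sqrt\Phi\,d\,\|H\|_*$ when $H$ is radial. Since $t+m\le C(\Phi+J)$, we have, for all $t>0$,
\begin{equation}\label{eqV0}
|V_0|\le C\sqrt d\,(1+\sqrt J)+C\eps J .
\end{equation}
We claim that, for $r\le r_1$,
\begin{equation}\label{eqClaim}
|\Wt-W_*e^{V_0}|\le C\eps\,\Wm e^{-cJ},\qquad|\av{\Wt-W_*e^{V_0}}|\le C\eps\sqrt d\,\Wm e^{-cJ}.
\end{equation}
For $r\ge r_0/b$ we have $\Wt=W_*e^{V_0+R'}$. By \eqref{eqR} and \eqref{eqJac}, $|R'|\le C\eps(1+J)$ and $|\av{R'}|\le C\eps\sqrt d\,(1+J)$. The claim then follows from \eqref{eqV0}, from $W_*\le\Wm e^{-J/2}$, and from
\[
|e^{V_0+R'}-e^{V_0}-R'|\le|R'|\,(|V_0|+|R'|)\,e^{|V_0|+|R'|}.
\]
For $r\le r_0/b$, it follows from \eqref{eqCenter} for $\Wt$, since there $|V_0+d|\le C\eps m$ and $|\av{V_0}+d|\le C\eps^2m$.

By \eqref{eqClaim} and \eqref{eqDelta}, we may replace $\Wt-e^{-D}W_*$ by $W_*Y$, where $Y:=e^{V_0}-e^{-D}$. From \eqref{eqV0} and $\av\sigma=0$,
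\[
|Y|\le C\sqrt d\,e^{J/4},\qquad|\av Y|\le Cd\,e^{J/4}.
\]
Since $|r-r_0|\le\sqrt{J/\Phi}$, we may next replace $H$ by $H|_{r=r_0}$, and then extend the integral to $t\in\,]0,\infty[$. Each of these errors is of the required size, in both the general and the radial case. What remains is a Gamma integral:
\[
\frac{\int_0^\infty W_*Y\,dt}{\int_0^\infty W_*\,dt}=e^{-D}\left(\frac{e^{-m\sigma-m\sigma^2/2}}{(1-\sigma)^{m+1}}-1\right)=e^{-D}\sigma+O(\eps\sqrt d).
\]
This is $O(\eps)$, and its mean is $O(\eps\sqrt d)$. As $\delta\int_0^\infty W_*\le C\Phi$, both versions of \eqref{eqFineB} follow.

\emph{The region $r\ge r_1$.} Here $\delta W_*\le e^{-c\Phi}$ and $|V|\le C\sqrt{\Phi d}$. Therefore
\[
|\Wt/W_*-e^{-D}|\le Ce^{C\sqrt\Phi}\left(\sqrt d\,(1+|F'|^2)+|f'|(1+|F'|)\right).
\]
The Cauchy--Schwarz inequality and \eqref{eqDeficit} give \eqref{eqFineC}. Moreover $\av V\le0$ and $\av{f'}=0$, so
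\[
\av{e^V|F'|^2}=a_1^2\av{e^V}+2a_1\av{(e^V-1)\Re f'}+\av{e^V|f'|^2}\le\Phi+Ce^{C\sqrt\Phi}\left(d+\av{|f'|^2}\right).
\]
Thus this region contributes at most $e^{-c\Phi}d$ to \eqref{eqFineD}. The region $r\le r_1$ is covered by the radial version of \eqref{eqFineB}, because $\|g^2\|_*\le C$.
\end{proof}

\section{Analysis of the boundary form}\label{secBoundary}

We now fix $k\ge1$ and set
\[
\gamma:=\xi-(k-1),\qquad\eta:=\frac1{\gamma\Phi}+\frac{\log\Phi}\Phi .
\]
We assume that $0<\gamma\le2$ and $\eta\le1$. Let $B$ be given by Proposition \ref{propNear} or \ref{propFar}, and write $T(h):=\cT(Bh)$.

\subsection{The trial space}

We set aside a small part of $p$, in order to control the regions of $\Omega$ with small harmonic measure. Let
\[
\tau:=\frac\gamma{4(1+d)},\qquad\tilde\xi:=\av{j_B-\tau p}\ge\xi-\frac\gamma2,
\]
and let $\phi$ be a real periodic function with $\phi'=j_B-\tau p-\tilde\xi$. The functions $e_l:=e^{i(l\theta+\phi)}$ form an orthonormal basis on the circle, and
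\[
(j_B-\tau p+i\partial_\theta)e_l=(\tilde\xi-l)e_l .
\]
Write $\phi=\chi+\bar\chi$, with $\chi$ holomorphic, and define
\[
E:=\{e^{i\chi}\Pi:\ \Pi\text{ a polynomial of degree at most }k-1\}.
\]
For $h\in E$, the function $he^{-i\phi}=\Pi e^{-i\bar\chi}$ has no Fourier mode $l\ge k$. Hence
\begin{equation}\label{eqT}
T(h)=\tau\av{p|h|^2}+\sum_{l<k}(\tilde\xi-l)\,|\av{h\bar e_l}|^2,\qquad\text{with }\tilde\xi-l\ge\gamma/2\text{ for }l<k .
\end{equation}
In particular, by Lemma \ref{lemConformal}(3),
\begin{equation}\label{eqCrude}
\|h\|^2\le2\Phi\,T(h),\qquad\av{p|h|^2}\le4(1+d)\Phi\eta\,T(h),\qquad\cN(h)^2\le C\Phi^2\,T(h).
\end{equation}
The Cauchy--Schwarz inequality gives, for any function $v$ on the circle,
\begin{equation}\label{eqDual}
|\av{h\bar v}|^2\le T(h)\,\cR(v),\qquad\cR(v):=\sum_{l<k}\frac{|\av{v\bar e_l}|^2}{\tilde\xi-l}.
\end{equation}
We also note that
\begin{equation}\label{eqHarmonic}
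\sum_{0<l<k}\frac1{\tilde\xi-l}\le C\Phi\eta .
\end{equation}

\subsection{Resonant modes}

In the rest of this section $d\le\log^2\Phi$, so that \eqref{eqjB} holds.

\begin{lem}\label{lemOsc}
Let $\vartheta>0$. If $\Phi$ is large in terms of $\vartheta$ and $|l|\ge\vartheta\Phi$, then $|\av{\bar e_l}|\le C_\vartheta(\sqrt d+d)/|l|$.
\end{lem}

\begin{proof}
We have $\phi'=q+(1-\tau)(p-\av p)$. Let $q_0$ be the part of $q$ with frequencies at most $\Phi$ in absolute value. By \eqref{eqjB},
\[
\sup|q_0|\le C\sqrt{\Phi d\log\Phi}\le|l|/2,\qquad\|q_0'\|\le C\Phi\sqrt d,\qquad\|q-q_0\|\le C\sqrt d .
\]
Thus $\av{|\phi'-q_0|}\le C(\sqrt d+d)$. Now
\[
\bar e_l=\frac{i\partial_\theta\bar e_l-(\phi'-q_0)\bar e_l}{l+q_0},
\]
and an integration by parts gives
\[
|\av{\bar e_l}|\le\frac4{l^2}\av{|q_0'|}+\frac2{|l|}\av{|\phi'-q_0|}.\qedhere
\]
\end{proof}

\begin{prop}\label{propBoundary}
Let $h=\sum_n h_nw^n$ belong to $E$.
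\begin{enumerate}
\item For $0\le n\le\xi/4$ we have $|h_n|^2\le C(1+d)^2T(h)/\Phi$. Consequently $\|h\|_*^2\le C(1+d)^2T(h)/\Phi$.
\item If $h(0)=0$, then $|\av{j_Bh}|^2\le C(1+d)\,\eta\,\Phi d\,T(h)$.
\item Fix $d_0$ and $n_0$, and assume $d\le d_0$. As $\eta\to0$, we have uniformly $\xi\sum_{n\le n_0}|h_n|^2\le(1+o(1))\,T(h)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We apply \eqref{eqDual} to $v=e^{in\theta}$. By Parseval's identity, the terms with $l\le\xi/2$ contribute at most $C/\Phi$ to $\cR(v)$. For $l>\xi/2$ we have $|\av{v\bar e_l}|=|\av{\bar e_{l-n}}|\le C(1+d)/\Phi$ by Lemma \ref{lemOsc}, and we sum using \eqref{eqHarmonic}. The coefficients with $n>\xi/4$ are bounded by $\|h\|$, so by \eqref{eqCrude} their contribution to $\|h\|_*$ is exponentially small.

(2) Since $\av h=0$, we have $\av{j_Bh}=\av{qh}+\av{ph}$. By \eqref{eqCrude},
\[
|\av{ph}|^2\le2d\av{p|h|^2}\le C(1+d)\eta\Phi d\,T(h).
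\]
In $\cR(q)$, the terms with $l\le\xi/2$ contribute at most $C\|q\|^2/\Phi\le Cd$. For $l>\xi/2$ we use the identity $\av{\phi'\bar e_l}=-l\av{\bar e_l}$, which gives
\[
|\av{q\bar e_l}|\le l\,|\av{\bar e_l}|+4d\le C(\sqrt d+d).
\]
We conclude with \eqref{eqHarmonic} and \eqref{eqDual}.

(3) Take $v=\sum_{n\le n_0}h_nw^n$ and split $\cR(v)$ at $l=\vartheta\Phi$, with $\vartheta$ small. As in (1),
\[
\cR(v)\le\|v\|^2\left(\frac1{\xi-1-\vartheta\Phi}+\frac{C'\eta}\Phi\right),
\]
where $C'$ depends on $\alpha$, $\vartheta$, $d_0$ and $n_0$. By \eqref{eqDual}, $\|v\|^4\le T(h)\cR(v)$. We let $\eta\to0$, and then $\vartheta\to0$.
\end{proof}

\section{Proof of the main theorems}\label{secProof}

\subsection{Proof of Theorem \ref{thmMain}}

It is enough to prove \eqref{eqGoal} when $0<\gamma\le2$ and $\eta$ is small in terms of $\alpha$. Indeed, take $C_\alpha=C_1^2$ with $C_1$ large. The hypothesis then gives $\Phi\ge C_1$. We may increase $k$ as long as $\gamma\ge C_1/\Phi$, and for the largest such $k$ we have $\gamma\le2$ and $\eta\le(1+\log C_1)/C_1$.

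\emph{Case 1: $d\ge\log^2\Phi$.} Propositions \ref{propNear} and \ref{propFar}, together with \eqref{eqDelta}, give $\delta W\le C\Phi e^{-cd}$. For $h\in E$, \eqref{eqCrude} yields
\[
2\delta\cB(Bh)\le C\Phi^3e^{-cd}\,T(h)\le e^{-cd/2}\,T(h).
\]
Since $\cQ(Bh)=2\delta\cB(Bh)-T(h)$, inequality \eqref{eqGoal} holds on the space $BE$.

\emph{Case 2: $d_0\le d\le\log^2\Phi$.} We use \eqref{eqSup} and \eqref{eqDelta}. For $r\le r_1$ we have $|F'|^2\le C\Phi$, and we apply Proposition \ref{propBoundary}(1). For $r\ge r_1$ we have $J\ge c\Phi$, and we apply \eqref{eqCrude}. This gives, for $h\in E$,
\[
2\delta\cB(Bh)\le C(1+d)^2e^{-cd}\,T(h).
\]
We fix $d_0$, depending only on $\alpha$, so that the right-hand side is at most $e^{-cd/2}T(h)$ for $d\ge d_0$. Again \eqref{eqGoal} holds on $BE$.

\emph{Case 3: $d\le d_0$.} Let $E_0:=\{h\in E:h(0)=0\}$, which has dimension $k-1$. For $h\in E_0$, write $h=h^\flat+h^\sharp$, where $h^\flat$ is the Taylor polynomial of a degree $n_0$ fixed below, and set
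\[
\tilde h:=g\,h^\flat+h^\sharp .
\]
Our trial space consists of the functions $B(zg+\tilde h)$, with $z\in\mathbb C$ and $h\in E_0$. Their boundary values are $B(z+h)$, so the space has dimension $k$. We abbreviate $T=T(h)$. By Proposition \ref{propBoundary}(1) and \eqref{eqCrude},
\begin{equation}\label{eqTilde}
\sup_\D|h^\flat|^2+\|\tilde h\|_*^2\le CT/\Phi,\qquad\cN(\tilde h)^2\le C\Phi^2T,
\end{equation}
where constants may now depend on $n_0$. Set
\[
\mathcal G:=\int_0^\Phi tW_*g'^2\,dt,\qquad\mathcal M:=\delta\int_0^\Phi W_*g^2\,dt .
\]
By \eqref{eqRadial} and Lemma \ref{lemRadial}, $2\mathcal G+2\mathcal M=\xi$ and $2\mathcal M\ge\xi/5$.

We first consider the function $Bg$. Since $T(1)=\xi$,
\[
\cQ(Bg)=2\int_0^\Phi tg'^2(\av W-W_*)\,dt+2\delta\int_0^\Phi g^2(\av\Wt-e^{-D}W_*)\,dt-2(1-e^{-D})\mathcal M .
\]
By \eqref{eqFineA}, \eqref{eqFineD} and \eqref{eqD},
\begin{equation}\label{eqDiagOne}
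\cQ(Bg)\le C\sqrt\Phi\,d-c\Phi d\le-\tfrac c2\,\Phi d .
\end{equation}

Next, $\bar\partial\tilde h=h^\flat\bar\partial g$. We apply \eqref{eqFineA}, then \eqref{eqFineB} with $H=|\tilde h|^2$, and \eqref{eqSup} in the region $r\ge r_1$. With \eqref{eqTilde}, we obtain, as $\eta\to0$,
\[
2\cK(B\tilde h)+2\delta\cB(B\tilde h)\le2\mathcal G\|h^\flat\|^2+2\delta\int_0^{t_1}W_*\av{|\tilde h|^2}\,dt+o(1)\,T .
\]
For $r\le r_1$, orthogonality, the condition $h(0)=0$ and Proposition \ref{propBoundary}(1) give
\[
\av{|\tilde h|^2}\le r_1^2g^2\|h^\flat\|^2+C_2\,r_1^{2n_0}\,T/\Phi,
\]
where $C_2$ does not depend on $n_0$. Moreover $2\mathcal G+2r_1^2\mathcal M\le(1-(1-r_1^2)/5)\,\xi$. We fix $n_0$ large and use Proposition \ref{propBoundary}(3). For small $\eta$ we get
\begin{equation}\label{eqDiagTwo}
2\cK(B\tilde h)+2\delta\cB(B\tilde h)\le(1-c)\,T,\qquad\text{that is,}\qquad\cQ(B\tilde h)\le-cT .
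\end{equation}

Finally, $h^\flat$ and $\tilde h$ have zero mean on every circle. The mixed term is therefore
\[
\cQ(Bg,B\tilde h)=2\int_0^\Phi tg'^2\av{(W-W_*)h^\flat}\,dt+2\delta\int_0^\Phi\av{(\Wt-e^{-D}W_*)\,g\tilde h}\,dt-\av{j_Bh}.
\]
By \eqref{eqFineA}--\eqref{eqFineC} and \eqref{eqTilde}, the two integrals are $O(\sqrt{dT})$. With Proposition \ref{propBoundary}(2), this gives
\begin{equation}\label{eqMixed}
|\cQ(Bg,B\tilde h)|^2\le C\eta\,\Phi d\,T .
\end{equation}

For small $\eta$, inequalities \eqref{eqDiagOne}, \eqref{eqDiagTwo} and \eqref{eqMixed} show that $v=B(zg+\tilde h)$ satisfies
\[
-\cQ(v)\ge c\,(\Phi d|z|^2+T).
\]
By \eqref{eqDiagOne} and \eqref{eqDiagTwo} we also have $2\delta\cB(Bg)\le\xi$ and $2\delta\cB(B\tilde h)\le T$. Hence $2\delta\cB(v)\le2(\Phi|z|^2+T)$, and so $-\cQ(v)\ge cd\cdot2\delta\cB(v)$. Since $d\le d_0$, this implies \eqref{eqGoal} with a smaller constant $c$. \qed

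\subsection{Proof of Theorem \ref{thmRFK}}

Set $m:=\lceil\Phi\rceil-k$. If $C'_\alpha$ is large, then so is $\Phi$, and $m\le(1-\alpha/2)\Phi\le\Phi-\sqrt{2\Phi}$. Condition \eqref{eqWindow} allows us to apply Theorem \ref{thmMain} with $\alpha/2$. Together with Proposition \ref{propDisk}, it gives
\[
\lambda_k(\Omega,\beta)\le\kappa_m\le\lambda_k(\Omega^*,\beta),
\]
and the first inequality is strict unless $\Omega$ is a disk. \qed

\appendix

\section{The spectrum of the disk}\label{appDisk}

We prove Proposition \ref{propDisk}. In the disk, if $v$ has angular momentum $l$, then $\cT(v)=(\Phi-l)\|v\|^2$. We first take $\delta=0$ in \eqref{eqForm}.

If $l\ge\Phi$, then $\cQ\ge0$ in the sector $l$. If $0\le l<\Phi$, then $\cQ(w^l)<0$, while $\cQ\ge0$ on the hyperplane of functions vanishing on the boundary. This sector thus contains exactly one eigenvalue below $\beta$. If $l<0$, the radial operator is that of the sector $|l|$ shifted by $2|l|\beta$, and it has no eigenvalue below $\beta$. This proves the first assertion.

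Now let $0<\delta<1/2$ and $l\ge0$. Among functions in the sector $l$ with boundary value $e^{il\theta}$, the minimum of $\cQ$ is reached by a multiple of $w^lM(\delta,l+1,t)$. It equals
\[
Q_l=2Y_l-(\Phi-l),\qquad Y_l:=\Phi\,\frac{M'}M(\delta,l+1,\Phi)>0,
\]
and it has the sign of $\kappa_l-(2-4\delta)$. The function $M(\delta,l+2,\cdot)$ is proportional to $(M-M')(\delta,l+1,\cdot)$; see \cite[Section 2]{LS}. Combining this with Kummer's equation, we get
\[
Y_l=\Phi\,\frac{\delta+Y_{l+1}}{l+1+Y_{l+1}} .
\]
Suppose that $x:=\Phi-l-1\ge\sqrt{2\Phi}$, and choose $\delta$ so that $2-4\delta=\kappa_{l+1}$. Then $Y_{l+1}=x/2$, and
\[
2Y_l>\frac{\Phi x}{\Phi-x/2}\ge x+\frac{x^2}{2\Phi}\ge\Phi-l .
\]
So $\kappa_l>\kappa_{l+1}$. It follows that at most $\lceil\Phi\rceil-m-1$ eigenvalues are smaller than $\kappa_m$, which is the last assertion. \qed

\section{Failure just above an integer flux}\label{appWindow}

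We prove Proposition \ref{propWindow}. Let $n:=\lceil\Phi\rceil-1$ and $\gamma:=\Phi-n\in[\Phi^{-2},\Phi^{-1}]$. Let $\delta$ correspond to $\kappa_0$, so that $\delta\le C\Phi e^{-\Phi}$ by \eqref{eqDelta}. For $1\le l\le n$,
\[
-(\Phi-l)\le Q_l\le\cQ(w^l)\le C\Phi^{1-l}\,l!-(\Phi-l)<0 .
\]
Indeed, $\Phi^{1-l}\,l!$ is at most $1$, and it is exponentially small for $l\ge\Phi/2$. Hence $\kappa_0$ is a simple eigenvalue of the disk, of rank $n+1$, and $-\gamma\le Q_n<0$.

We rescale to the unit disk, with $A=\Phi(-y,x)$. This eigenvalue becomes $\lambda=2\Phi(1-2\delta)$. Let $u_l=f_l(r)e^{il\theta}$ be the entire solution of the eigenvalue equation at energy $\lambda$, normalized by $f_l(1)=1$. Put $Q_l=f_l'(1)$, which agrees with the previous notation for $l\ge0$; in particular $Q_0=0$.

The function $f_{-n}$ is proportional to $r^ne^{-\Phi r^2/2}M(\delta+n,n+1,\Phi r^2)$. Euler's integral shows that this Kummer function is log-convex, so its logarithmic derivative is at least $n/(n+1)$. Therefore $Q_{-n}\ge\Phi+n-2$.

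For small $\epsilon$, consider the domain $\Omega_\epsilon:=\{r^2<1+2\epsilon\cos n\theta\}$, of area $\pi$, and the function
\[
U:=u_0-\frac\epsilon2\sum_\pm\frac{G_\pm}{Q_{\pm n}}\,u_{\pm n},\qquad G_\pm:=\Phi(\Phi\mp n)-\lambda .
\]
It solves the equation at energy $\lambda$. Since $f_0''(1)=\Phi^2-\lambda$, its magnetic normal derivative on $\partial\Omega_\epsilon$ is $O(\epsilon^2)$. As $\lambda$ is simple, $U$ is within $O(\epsilon^2)$, in $H^1$, of an eigenfunction for $\lambda_{n+1}(\Omega_\epsilon,2\Phi)$. Its Rayleigh quotient is thus $\lambda_{n+1}(\Omega_\epsilon,2\Phi)+O(\epsilon^4)$.

We integrate over the disk, and then over the region between the two boundaries using the variable $r^2/2$. This gives
\[
\int_{\Omega_\epsilon}\left(|\nabla^AU|^2-\lambda|U|^2\right)=\frac{\pi\epsilon^2}2\left(2\Phi^2-\frac{G_+^2}{Q_n}-\frac{G_-^2}{Q_{-n}}\right)+O(\epsilon^3).
\]
As $\Phi\to\infty$,
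\[
-\frac{G_+^2}{Q_n}\ge\frac{(\lambda-1)^2}\gamma\ge(4-o(1))\Phi^3,\qquad\frac{G_-^2}{Q_{-n}}\le\frac{\Phi^2(\Phi+n)^2}{\Phi+n-2}\le(2+o(1))\Phi^3 .
\]
The coefficient of $\epsilon^2$ is therefore positive for large $\Phi$. Hence $\lambda_{n+1}(\Omega_\epsilon,2\Phi)>\lambda$ for all small $\epsilon\ne0$. \qed

\end{document}
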